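\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\h}{h}
\let\b\relax
\DeclareMathOperator{\b}{b}
\DeclareMathOperator{\inj}{inj}
\numberwithin{equation}{section}

\title[Hardy number, Bergman number, and harmonic measure]{The Hardy number, the Bergman number, and the dimension of harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy number, Bergman number, harmonic measure, Hausdorff dimension, hyperbolic metric, uniformly perfect set.}
\subjclass[2020]{Primary: 30C85, 30H10, 30H20; Secondary: 30F45, 31A15.}

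\begin{document}

\begin{abstract}
Each boundary point of a planar domain has a Hardy number $\h$ and a Bergman number $\b$, obtained by sending the point to infinity. For domains with uniformly perfect complement, we prove that at almost every point with respect to harmonic measure either $\h=\b=1$ or $\h<\b<1$. The first alternative occurs exactly when the shortest hyperbolic paths to the point spend a vanishing proportion of their length near holes. This answers, in an almost everywhere form, a question of Betsakos and Cruz-Zamorano. It also gives a necessary and sufficient geometric condition for harmonic measure to have dimension one, with Makarov's theorem and the dimension drop of Carleson and Jones--Wolff as its two extreme cases.
\end{abstract}

\maketitle

\section{Introduction}
This paper relates two invariants from the theory of functions with prescribed range to the dimension of harmonic measure. Let $\mathrm{Hol}(\D,D)$ be the family of holomorphic maps from the unit disk into a domain $D\subset\C$. The Hardy number of $D$, due to Hansen \cite{Hansen}, is
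$$\h(D)=\sup(\{0\}\cup\{p>0:\mathrm{Hol}(\D,D)\subset H^p\}).$$
For $\alpha>-1$, let $A^p_\alpha$ be the space of holomorphic functions $F$ on $\D$ such that $|F(z)|^p(1-|z|)^\alpha$ is area integrable. The Bergman number of $D$, which comes from the work of Karafyllia and Karamanlis \cite{K,KK}, is
$$\b(D)=\inf_{F\in\mathrm{Hol}(\D,D)}\sup\Big(\{0\}\cup\Big\{\frac{p}{\alpha+2}:F\in A^p_\alpha\Big\}\Big).$$

One always has $\h(D)\le\b(D)$, with equality if $D$ is simply connected \cite{K,KK}. Betsakos and Cruz-Zamorano \cite{BCZ} showed that the inequality can be strict, and further examples appear in \cite{BK,CCZRP}. In \cite[Problem 7.1]{BCZ} they asked for a geometric-topological characterization of equality.

Both numbers describe $D$ near infinity, and any boundary point can be moved there. For $\zeta\in\partial D$, put $D_\zeta=\{1/(w-\zeta):w\in D\}$ and
$$\h(D,\zeta)=\h(D_\zeta),\qquad \b(D,\zeta)=\b(D_\zeta).$$
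We work with \emph{uniformly perfect} domains. These are the hyperbolic domains in which the annuli that separate $\C_\infty\setminus D$ have bounded moduli. This is equivalent to the capacity density condition \cite{P1}, and it allows uncountably many boundary components. Fix $o\in D$, and let $\omega$ be the harmonic measure of $D$ at $o$. Then $\h(D,\zeta)$ is the lower local dimension of $\omega$ at $\zeta$; see Lemma \ref{lem:local}.

Makarov \cite{Makarov} proved that this dimension equals $1$ almost everywhere if $D$ is simply connected, and Jones and Wolff \cite{JW} proved that it is at most $1$ in every domain. Carleson \cite{Carleson} found that it is less than $1$ for certain Cantor sets. Jones and Wolff extended this to uniformly disconnected sets with the capacity density condition; see \cite[Chapter X]{GM}. For disconnected Julia sets see \cite{Zdunik}, and for the related comparison with the dimension of the boundary see \cite{Azzam,CT}. As far as we know, no geometric condition has been shown to be both necessary and sufficient for dimension one in this class of domains.

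Our first result shows that the question about dimension and the question in \cite{BCZ} are the same at almost every point.

\begin{theorem}\label{thm:dichotomy}
Let $D$ be a uniformly perfect domain. For $\omega$-almost every $\zeta\in\partial D$, either
$$\h(D,\zeta)=\b(D,\zeta)=1\qquad\text{or}\qquad\h(D,\zeta)<\b(D,\zeta)<1.$$
Moreover, $\b(D,\zeta)-\h(D,\zeta)\ge c\,(1-\b(D,\zeta))^2$ almost everywhere, where $c=c(D)>0$.
\end{theorem}

To decide between the alternatives we need some notation. We write $d_D$ and $\ell$ for hyperbolic distance and length, with curvature $-1$. The injectivity radius $\inj(w)$ is half the length of the shortest non-contractible loop through $w$; it is $+\infty$ if $D$ is simply connected. Thus
$$D[R]=\{w\in D:\inj(w)\le R\}$$
consists of the points that are near a hole. Let $\Delta(\zeta,r)$ denote the open Euclidean disk, and let $d(\zeta,r)$ be the hyperbolic distance from $o$ to $D\cap\overline\Delta(\zeta,r)$.

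Let $f$ be a universal covering map from the upper half-plane $\HH$ onto $D$ with $f(i)=o$. For almost every $x\in\R$, the geodesic $\gamma_x(t)=f(x+ie^{-t})$ converges as $t\to+\infty$ to a point $f(x)\in\partial D$. The distribution of $f(x)$ under $dx/(\pi(1+x^2))$ is $\omega$. We set
$$\theta_R(x)=\limsup_{t\to+\infty}\frac1t\,\big|\{s\in[0,t]:\gamma_x(s)\in D[R]\}\big|.$$

\begin{theorem}\label{thm:criterion}
Let $D$ be a uniformly perfect domain. For almost every $x\in\R$, with $\zeta=f(x)$, the following are equivalent:\\
{\rm (a)} $\h(D,\zeta)=\b(D,\zeta)$.\\
{\rm (b)} $\omega(\Delta(\zeta,r))=r^{1+o(1)}$ as $r\to0$.\\
{\rm (c)} $d(\zeta,r)\sim\log(1/r)$ as $r\to0$.\\
{\rm (d)} $\theta_R(x)=0$ for every $R>0$.\\
{\rm (e)} For some, or equivalently every, choice of shortest paths $\sigma_r$ from $o$ to $D\cap\overline\Delta(\zeta,r)$,
$$\ell(\sigma_r\cap D[R])=o(\log(1/r))\quad\text{as }r\to0,\text{ for every }R>0.$$
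In addition, there is $C=C(D)$ such that, for almost every $x$ and all $R\ge2$,
\begin{equation}\label{eq:quant}
e^{-CR}\,\theta_R(x)\le1-\b(D,\zeta)\le1-\h(D,\zeta)\le\theta_R(x)+C\,\frac{\log R}{R}.
\end{equation}
\end{theorem}

In particular, $\omega$ vanishes on all sets of Hausdorff dimension less than one if and only if (e) holds $\omega$-almost everywhere. If $D$ is simply connected, then $D[R]$ is empty and we recover dimension one. If the complement is uniformly disconnected, then $\inj$ is bounded, so $\theta_R\equiv1$ for some $R$ and \eqref{eq:quant} gives a uniform drop.

The criterion also has a Euclidean form. Let $\delta(w)=\operatorname{dist}(w,\partial D)$. For $\eps>0$, let $P_\eps(\zeta)$ be the set of $n\in\N$ such that $D\cap\Delta(\zeta,2^{-n})$ contains a closed curve, not contractible in $D$, on which $\delta\ge\eps2^{-n}$. We say that $D$ satisfies the \emph{Harnack chain condition} if $d_D(w,w')$ is bounded by an increasing function of $|w-w'|/\min\{\delta(w),\delta(w')\}$. All uniform domains do.

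\begin{theorem}\label{thm:euclid}
Let $D$ be a uniformly perfect domain. The following hold for $\omega$-almost every $\zeta$.\\
{\rm (a)} If $P_\eps(\zeta)$ has density zero for every $\eps>0$, then $\h(D,\zeta)=\b(D,\zeta)=1$.\\
{\rm (b)} If $D$ satisfies the Harnack chain condition, the converse of {\rm (a)} is true.\\
{\rm (c)} If, for some $\eps>0$ and a set of $n\in P_\eps(\zeta)$ of positive upper density, the curve can be chosen to separate $\zeta$ from $o$, then $\h(D,\zeta)<\b(D,\zeta)<1$.
\end{theorem}

These results concern typical boundary points of uniformly perfect domains. They do not decide the equality at one prescribed point of an arbitrary domain, and Theorem \ref{thm:dichotomy} is false without either restriction; see Remark \ref{rem:sharp}.

The starting point is known. By Makarov's estimates for Bloch functions, together with Pommerenke's description of uniform perfectness \cite{P1}, a typical geodesic reaches Euclidean scale $r$ after hyperbolic length about $\log(1/r)$. We add two observations. A typical geodesic that often passes near holes can be shortened by a definite proportion, which forces $\b<1$. Geodesics that avoid holes can be counted by an area argument, which forces $\h=1$.

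Section \ref{sec:prelim} collects background material, and Section \ref{sec:typical} describes typical geodesics. The three theorems are proved in Sections \ref{sec:dichotomy}, \ref{sec:criterion}, and \ref{sec:euclid}. Section \ref{sec:open} lists some questions.

\section{Preliminaries}\label{sec:prelim}
From now on, $D$ is uniformly perfect. Unless we say otherwise, $C$ and $c$ are positive constants depending only on $D$ and $o$. We write $d$ for the hyperbolic distance in $\HH$, and $B(z,T)$ and $S(z,T)$ for its balls and circles. A \emph{geodesic arc} in $D$ is the image under $f$ of a geodesic segment.

\subsection{The hyperbolic metric}
The hyperbolic density satisfies $\lambda_D\delta\le2$. By \cite{BP,P1,P2}, uniform perfectness gives a constant $\Lambda\ge1$ such that
\begin{equation}\label{eq:UP}
\lambda_D(w)\delta(w)\ge1/\Lambda\quad(w\in D),\qquad\text{and}\qquad\inf_D\inj>0.
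\end{equation}
Consequently,
\begin{equation}\label{eq:Lip}
\log\delta(w)\text{ and }\log|w-\xi|,\ \xi\in\partial D,\text{ are $\Lambda$-Lipschitz with respect to }d_D.
\end{equation}
We will also use three elementary facts. The function $\inj$ is $1$-Lipschitz. The map $f$ is injective on $B(z,\inj(f(z)))$. A geodesic arc that starts at $w$ and has length less than $\inj(w)$ is a shortest path.

\subsection{Integral means}
The next lemma is the standard estimate for the exponential of a Bloch function; cf.\ \cite{Makarov,GM}. For a bounded interval $I\subset\R$ with center $x_I$, put $z_I=x_I+i|I|$.

\begin{lemma}\label{lem:means}
There is $A=A(D)\ge1$ such that the following hold for $|p|\le1$ and $t\ge0$.\\
{\rm (a)} For $z\in\HH$, the mean of $(\delta(f(y))/\delta(f(z)))^p$ over $y\in S(z,t)$ is at most $Ce^{(-p+Ap^2)t}$.\\
{\rm (b)} The mean of $(\delta(f(x+ie^{-t}|I|))/\delta(f(z_I)))^p$ over $x\in I$ has the same bound.
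\end{lemma}
\begin{proof}
(a) Let $F\colon\D\to D$ be a universal covering map with $F(0)=f(z)$. By \eqref{eq:UP}, $(1-|y|)|F'(y)|$ is comparable to $\delta(F(y))$. By \eqref{eq:Lip}, the harmonic function $\log|F'|$ then has bounded oscillation on hyperbolic unit balls. Hence $|F''(y)/F'(y)|^2\le A(1-|y|)^{-2}$ for some $A\ge1$.

Let $J(\rho)$ be the mean of $|F'/F'(0)|^p$ over $|y|=\rho$. The Laplacian of $|F'|^p$ is $p^2|F'|^p|F''/F'|^2$, so $J$ is increasing and $(\rho J')'\le Ap^2\rho(1-\rho)^{-2}J$. Integration gives $J'\le Ap^2J/(1-\rho)$, and thus $J(\rho)\le(1-\rho)^{-Ap^2}$. Take $\rho=\tanh(t/2)$, for which $e^{-t}\le1-\rho\le2e^{-t}$.

(b) For $x\in I$, the rays from $z_I$ and from $x+i|I|$ to $x$ stay within distance $1/2$ of each other at equal times. On $I$, the measure $dx/|I|$ is comparable to harmonic measure at $z_I$. So (b) follows from (a) and \eqref{eq:Lip}.
\end{proof}

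\subsection{Harmonic measure and the local numbers}
The Euclidean length of a geodesic ray $\gamma$ is at most $C\sum_{k\ge0}\delta(\gamma(k))$. Apply Lemma \ref{lem:means}(a) with $p=1/(2A)$ and sum over $k$. We find that the $p$-th power of the length of a random ray from $w$ has mean at most $C\delta(w)^p$. Hence there is $M>1$ such that
\begin{equation}\label{eq:CDC}
\omega(w,\Delta(\zeta,Mr),D)\ge1/2\quad\text{whenever }\zeta\in\partial D\text{ and }|w-\zeta|\le r.
\end{equation}

\begin{lemma}\label{lem:local}
For every $\zeta\in\partial D$,
$$\h(D,\zeta)=\liminf_{r\to0}\frac{\log\omega(\Delta(\zeta,r))}{\log r}\ \le\ \b(D,\zeta)=\liminf_{r\to0}\frac{d(\zeta,r)}{\log(1/r)}.$$
\end{lemma}
\begin{proof}
Let $\omega_r$ be the probability that Brownian motion from $o$ meets $\overline\Delta(\zeta,r)$ before leaving $D$. The Ess\'en--Kim--Sugawa formula \cite{Essen}, \cite[Lemma 3.2]{KS}, applied to $D_\zeta$, states that $\h(D,\zeta)=\liminf_{r\to0}\log\omega_r/\log r$. By \eqref{eq:CDC} and the strong Markov property, $\omega(\Delta(\zeta,r))\le\omega_r\le2\omega(\Delta(\zeta,Mr))$. This gives the first formula. The second is the theorem of Contreras, Cruz-Zamorano, and Rodr\'iguez-Piazza \cite[Theorem 1.2]{CCZRP}, applied to $D_\zeta$.
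\end{proof}

We also need the Carleman--Tsuji estimate \cite[Theorem III.67]{Tsuji} in the following form. Let $G$ be a domain, $w\in G$, and $|w-\xi|\ge\rho_2>4\rho_1$. Suppose that $G$ contains no circle with center $\xi$ and radius $t\in[\rho_1,\rho_2]$, and let $\vartheta(t)$ be the angular measure of its intersection with that circle. Then the probability that Brownian motion from $w$ meets $\overline\Delta(\xi,\rho_1)$ before leaving $G$ is at most
\begin{equation}\label{eq:Tsuji}
C\exp\Big(-\pi\int_{2\rho_1}^{\rho_2/2}\frac{dt}{t\,\vartheta(t)}\Big),
\end{equation}
where $C$ is absolute.

\section{Properties of typical geodesics}\label{sec:typical}
When proving a statement for almost every $x$, we take $x\in[0,1)$; the other unit intervals are treated in the same way. Put $a_x(t)=\log(1/\delta(\gamma_x(t)))$.

Given an integer $m\ge2$, let $I_j=I_j(x)$ be the dyadic interval of length $2^{-jm}$ that contains $x$, and set
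\begin{equation}\label{eq:blocks}
w_j=f(z_{I_j}),\qquad\delta_j=\delta(w_j),\qquad K_j=1+\frac{|w_{j+1}-w_j|}{\delta_j}.
\end{equation}
The point $w_j$ is within hyperbolic distance $1/2$ of $\gamma_x(jm\log2)$.

\begin{lemma}\label{lem:typical}
Almost every $x$ has the following properties.\\
{\rm (a)} For every $\eps>0$ there is $L>0$ such that, for all large $t$,
$$\sum_k\big|a_x(s_k')-a_x(s_k)-(s_k'-s_k)\big|\le\eps t$$
whenever the $[s_k,s_k']$ are non-overlapping subintervals of $[0,t]$ of length at least $L$.\\
{\rm (b)} With $\zeta=f(x)$, we have $a_x(t)\sim t$ and $\log(1/|\gamma_x(t)-\zeta|)\sim t$ as $t\to+\infty$. In particular,
\begin{equation}\label{eq:upper}
d(\zeta,r)\le(1+o(1))\log(1/r),\qquad\b(D,\zeta)\le1.
\end{equation}
{\rm (c)} For each $m$, $\prod_{j<n}K_j\le C^n$ for all large $n$, with $C$ independent of $m$.
\end{lemma}
\begin{proof}
(a) Let $Y_j=|\log(\delta_j/\delta_{j+1})-m\log2|$. This function of $x$ is constant on each interval $I_{j+1}$. By Lemma \ref{lem:means}(b) with $p=\pm m^{-1/2}$, the mean of $\exp(Y_j/\sqrt m)$ over each $I_j$ is at most $C$. Therefore
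$$\int_0^1\exp\Big(\frac1{\sqrt m}\sum_{j<n}Y_j\Big)dx\le C^n.$$
By Chebyshev's inequality and the Borel--Cantelli lemma, almost every $x$ satisfies $\sum_{j<n}Y_j\le Cn\sqrt m$ for all large $n$.

Each $[s_k,s_k']$ is a union of blocks $[jm\log2,(j+1)m\log2]$ and at most two parts of blocks. There are at most $t/L$ intervals. By \eqref{eq:Lip}, the sum in (a) is thus at most $Ct/\sqrt m+Cmt/L$. Choose first $m$ and then $L$.

(b) The single interval $[0,t]$ in (a) gives $a_x(t)\sim t$. Next,
$$\delta(\gamma_x(t))\le|\gamma_x(t)-\zeta|\le\Lambda\int_t^\infty\delta(\gamma_x(s))\,ds,$$
which gives the second relation. Since $d_D(o,\gamma_x(t))\le t+O(1)$, \eqref{eq:upper} follows.

(c) We have $|w_{j+1}-w_j|\le C\sum_{k\ge0}\delta(f(x+ie^{-k}|I_j|))$. With $p=1/(2A)$, Lemma \ref{lem:means}(b) shows that the mean of $K_j^p$ over each $I_j$ is at most $1+C\sum_ke^{-pk/2}\le C$. Now argue as in (a).
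\end{proof}

\section{Proof of Theorem \ref{thm:dichotomy}}\label{sec:dichotomy}
The theorem follows from three propositions. The first says that few boundary points can be reached quickly.

\begin{proposition}\label{prop:gap}
For $\omega$-almost every $\zeta$,
$$\h(D,\zeta)\le\b(D,\zeta)-\frac{(1-\b(D,\zeta))^2}{8A}.$$
\end{proposition}
\begin{proof}
Fix $\beta\in(0,1)$, and put $p=(1-\beta)/(2A)$, $\kappa=(1-\beta)^2/(8A)$, and $r=2^{-n}$. Let $\mathcal G_n$ be the family of dyadic squares $Q$ of side $r$ that contain a point $\zeta_Q\in\partial D$ with $d(\zeta_Q,r)\le\beta\log(1/r)$. For each such square, choose $y_Q\in\HH$ with
$$d(i,y_Q)\le\beta\log(1/r),\qquad|f(y_Q)-\zeta_Q|\le r.$$
By \eqref{eq:Lip}, $f$ maps $B(y_Q,2)$ into $\Delta(\zeta_Q,Cr)$. So these balls have bounded overlap, and $\delta\circ f\le Cr$ on them.

Let $N_k$ be the number of squares with $\lceil d(i,y_Q)\rceil=k$. Each of the corresponding balls covers a proportion at least $ce^{-k}$ of $S(i,k)$. Lemma \ref{lem:means}(a), with exponent $-p$, yields $N_ke^{-k}\le Cr^pe^{(p+Ap^2)k}$. Summing over $k\le\beta\log(1/r)+1$, we get
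$$\#\mathcal G_n\le Cr^{-\beta+p(1-\beta)-Ap^2}=Cr^{-\beta+2\kappa}.$$
The squares $Q\in\mathcal G_n$ with $\omega(Q)\le r^{\beta-\kappa}$ therefore have total harmonic measure at most $Cr^\kappa$. By the Borel--Cantelli lemma, almost every $\zeta$ lies in such a square for only finitely many $n$.

If $\b(D,\zeta)<\beta$, then $\zeta$ lies in a square of $\mathcal G_n$ for infinitely many $n$. So, almost everywhere on this set, $\omega(\Delta(\zeta,2r))>r^{\beta-\kappa}$ for infinitely many $n$, and $\h(D,\zeta)\le\beta-\kappa$. Letting $\beta$ decrease to $\b(D,\zeta)$ through rational values settles the case $\b(D,\zeta)<1$. The remaining case follows from \eqref{eq:upper} and Lemma \ref{lem:local}.
\end{proof}

We next show that holes produce shortcuts. Let $M_Tu(z)$ be the mean of $u$ over $B(z,T)$ with respect to hyperbolic area. Let $\kappa_T$ be the mean of $\log(1/\operatorname{Im}z)$ over $B(i,T)$. This function is strictly subharmonic and $1$-Lipschitz, so $0<\kappa_T\le T$. The following law of large numbers is close in spirit to the results of Llorente and Nicolau \cite{LN} for smooth functions.

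\begin{lemma}\label{lem:drift}
Let $u$ be hyperbolically Lipschitz on $\HH$, and let $T>0$. For almost every $x$,
$$\int_0^t(M_Tu-u)(x+ie^{-s})\,ds=\kappa_T\,u(x+ie^{-t})+o(t).$$
\end{lemma}
\begin{proof}
In this proof the constants depend on $u$ and $T$. Let $\mu$ be normalized hyperbolic area on $B(i,T)$, with variable $\xi+i\eta$. Then
$$(M_Tu-u)(x+iy)=V(x,y)+\int\big(u(x+i\eta y)-u(x+iy)\big)\,d\mu,$$
where
$$V(x,y)=\int\big(u(x+\xi y+i\eta y)-u(x+i\eta y)\big)\,d\mu.$$
For fixed $\eta$, the integral of $u(x+i\eta e^{-s})-u(x+ie^{-s})$ over $s\in[0,t]$ telescopes to $\log(1/\eta)\,u(x+ie^{-t})+O(1)$. So it suffices to prove that $\int_0^tV(x,e^{-s})\,ds=o(t)$ almost everywhere.

We have $|V|\le C$ and $|V(x,y)-V(x',y)|\le C|x-x'|/y$. For an interval $J=[x_1,x_2]$,
$$\int_JV(x,y)\,dx=\int\!\!\int_0^{\xi y}\big(u(x_2+v+i\eta y)-u(x_1+v+i\eta y)\big)\,dv\,d\mu,$$
and the modulus of this is at most $Cy\log(2+|J|/y)$.

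Let $y'<y\le1$. Divide $[0,1]$ into intervals of length comparable to $\sqrt{yy'}$, and on each of them replace $V(\cdot,y)$ by one of its values. The estimates above give
$$\Big|\int_0^1V(x,y)V(x,y')\,dx\Big|\le C(y'/y)^{1/3}.$$
Hence $\int_0^1|\int_0^tV(x,e^{-s})\,ds|^2dx\le Ct$. The Borel--Cantelli lemma proves the claim along $t=n^2$, and the boundedness of $V$ extends it to all $t$.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $u(z)=d_D(o,f(z))$ and $R\ge1$. There is $T\le CR$ such that, uniformly as $u(z)\to+\infty$,
$$M_Tu(z)-u(z)\le\kappa_T-e^{-CR}\,\chi_{D[R]}(f(z))+o(1).$$
\end{lemma}
\begin{proof}
Choose a preimage $\tilde o$ of $o$ with $d(\tilde o,z)=u(z)$, and put $v=d(\tilde o,\cdot)$. Then $v\ge u$ and $v(z)=u(z)$. Move $z$ to $i$ and $\tilde o$ to $ie^{u(z)}$ by an isometry. In these coordinates $v(y)-v(i)\to\log(1/\operatorname{Im}y)$ uniformly on $B(i,T)$. Thus
$$M_Tu(z)-u(z)=\kappa_T-M_T(v-u)(z)+o(1).$$
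It remains to choose $T$ so that $M_T(v-u)(z)\ge e^{-CR}$ when $f(z)\in D[R]$.

In that case there is a covering transformation $\varphi\ne\mathrm{id}$ with $d(z,\varphi(z))\le2R$. By \eqref{eq:UP}, $\varphi$ is hyperbolic, with translation length $l\in[c,2R]$. The distance $R_1$ from $z$ to its axis satisfies $\cosh R_1\sinh(l/2)=\sinh(d(z,\varphi(z))/2)$, so $R_1\le CR$.

Parametrize the axis by arc length as $\alpha(s)$, with $\alpha(0)$ the point nearest to $z$. Orient it so that the point nearest to $\tilde o$ has parameter $s\le0$. The hyperbolic Pythagorean theorem gives $\cosh v(\alpha(s))\ge\cosh v(\alpha(0))\cosh s$ for $s\ge0$. Hence $v(\alpha(s))\ge v(\alpha(0))+s-2$.

Replacing $\varphi$ by its inverse if necessary, we have $\varphi(\alpha(s))=\alpha(s+l)$. Choose $n$ with $2R_1+5\le nl\le2R_1+5+2R$, and let $y=\varphi^n(z)$. Then
$$v(y)\ge v(z)+nl-2-2R_1\ge v(z)+3,\qquad u(y)=u(z)=v(z).$$
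So $v-u\ge1$ on $B(y,1)$. This ball lies in $B(z,T)$ for $T=CR$ with a suitable $C$, and it occupies a proportion at least $e^{-CR}$ of the area.
\end{proof}

\begin{proposition}\label{prop:shortcut}
For almost every $x$ and all $R\ge1$, we have $1-\b(D,f(x))\ge e^{-CR}\theta_R(x)$.
\end{proposition}
\begin{proof}
By monotonicity in $R$, it is enough to consider integers $R$. Since $d_D(o,\gamma_x(t))\to+\infty$, Lemmas \ref{lem:drift} and \ref{lem:gain} give
$$d_D(o,\gamma_x(t))\le t-\frac{e^{-CR}}{\kappa_T}\big|\{s\le t:\gamma_x(s)\in D[R]\}\big|+o(t).$$
With $r=|\gamma_x(t)-f(x)|$, the left side is at least $d(f(x),r)$, and $\log(1/r)\sim t$ by Lemma \ref{lem:typical}(b). As $\kappa_T\le CR$, the result follows from Lemma \ref{lem:local}.
\end{proof}

The third proposition goes in the opposite direction. Its proof uses the planarity of $D$ in an essential way.

\begin{proposition}\label{prop:count}
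For almost every $x$ and all $R\ge2$,
$$1-\h(D,f(x))\le\theta_R(x)+C\,\frac{\log R}{R}.$$
\end{proposition}
\begin{proof}
Fix $m\ge2$, and use the notation \eqref{eq:blocks}. Call $j$ \emph{bad} if $\inj(w_j)\le m+1$, and let $N_n$ be the number of bad $j<n$. For $s\in[jm\log2,(j+1)m\log2]$, the point $x+ie^{-s}$ is within distance $m$ of $z_{I_j}$. Therefore
\begin{equation}\label{eq:bad}
\limsup_{n\to\infty}N_n/n\le\theta_{2m+1}(x).
\end{equation}
We introduce the weight
$$W_n=2^{-mN_n}\prod_{j<n}K_j^{-3},$$
which depends only on $I_n$. For $w\in D$, let $Q(w)$ be the dyadic square that contains $w$ and has side in $(\delta(w)/32,\delta(w)/16]$. Any segment in $Q(w)$ has hyperbolic length less than $1/2$. We claim that, for every square $Q$,
\begin{equation}\label{eq:count}
\sum_{I_n:\ Q(w_n)=Q}W_n\le(Cm)^n.
\end{equation}

First fix squares $Q_0,\dots,Q_n$, and consider the intervals $I_n$ with $Q(w_j)=Q_j$ for all $j$. If $j$ is bad, there are at most $2^m$ choices for $I_{j+1}$ inside $I_j$. If $j$ is not bad, there is at most one. To see this, let $J$ and $J'$ be two choices, and lift the segment from $f(z_J)$ to $f(z_{J'})$ starting at $z_J$. The lift stays in $B(z_{I_j},m+1)$, where $f$ is injective, so it ends at $z_{J'}$. Thus $d(z_J,z_{J'})<1/2$, which forces $J=J'$. By induction on $n$, the sum of $2^{-mN_n}$ over these intervals $I_n$ is at most $1$.

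Now we sum over the sequences of squares. Let $c(Q)$ and $s(Q)$ be the center and the side of $Q$. Since $\delta_{j+1}\le K_j\delta_j$, we have
$$k(Q_j,Q_{j+1}):=1+\frac{|c(Q_j)-c(Q_{j+1})|}{s(Q_j)}\le CK_j.$$
Given $Q_{j+1}$, \eqref{eq:Lip} leaves at most $Cm$ values for $s(Q_j)$. The sum of $k(Q_j,Q_{j+1})^{-3}$ over all dyadic squares $Q_j$ of one size is at most $C$. Summing successively over $Q_0,\dots,Q_{n-1}$ proves \eqref{eq:count}.

Fix $\eps\in(0,1)$, and put $r=2^{-nm}$ and $\rho=r^{1-\eps}$. Define $X_n=W_n\,\omega(\Delta(w_n,2\rho))$ if $r^{1+\eps}\le\delta_n\le\rho$, and $X_n=0$ otherwise. By \eqref{eq:count},
$$\int_0^1X_n\,dx\le r(Cm)^n\sum_Q\omega(\Delta(c(Q),3\rho))\le(Cm)^nr^{1-4\eps}.$$
Here the sum is over dyadic squares with side between $r^{1+\eps}/32$ and $\rho$, and we used that a point lies in at most $C(\rho/s)^2$ of the disks coming from squares of side $s$. By the Borel--Cantelli lemma, almost every $x$ satisfies $X_n\le(Cm)^nr^{1-5\eps}$ for all large $n$.

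Let $\zeta=f(x)$. By Lemma \ref{lem:typical}(b), for large $n$ we have $r^{1+\eps}\le\delta_n\le|w_n-\zeta|\le\rho$. Together with Lemma \ref{lem:typical}(c), this gives
$$\omega(\Delta(\zeta,\rho))\le(Cm)^n\,2^{mN_n}\,r^{1-5\eps}.$$
Consecutive values of $\rho$ have a fixed ratio. So Lemma \ref{lem:local} and \eqref{eq:bad} yield, on letting $\eps\to0$,
$$\h(D,\zeta)\ge1-\theta_{2m+1}(x)-\frac{\log(Cm)}{m\log2}.$$
For $R\ge5$ take $m=\lfloor(R-1)/2\rfloor$. For $2\le R<5$ the statement is trivial if $C$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Take a typical $x$, and let $\zeta=f(x)$. By \eqref{eq:upper}, $\b(D,\zeta)\le1$. If $\b(D,\zeta)<1$, then $\h(D,\zeta)<\b(D,\zeta)$ by Proposition \ref{prop:gap}, which also gives the quantitative statement. If $\b(D,\zeta)=1$, then $\theta_R(x)=0$ for all $R$ by Proposition \ref{prop:shortcut}. Letting $R\to+\infty$ in Proposition \ref{prop:count}, we conclude that $\h(D,\zeta)=1$.
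\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}
The remaining work concerns condition (e). We begin with the fact that Harnack's inequality improves near a hole.

\begin{lemma}\label{lem:harnack}
For each $R>0$ there is $\eta>0$ such that every positive harmonic function $H$ on $D$ satisfies $|\nabla\log H|\le(1-\eta\chi_{D[R]})\lambda_D$.
\end{lemma}
\begin{proof}
The bound $|\nabla\log H|\le\lambda_D$ is Harnack's inequality. Suppose that it is asymptotically attained by functions $H_n$ at points $q_n\in D[R]$. Take covering maps $f_n\colon\HH\to D$ with $f_n(i)=q_n$, and covering transformations $\varphi_n\ne\mathrm{id}$ of $f_n$ with $d(i,\varphi_n(i))\le2R$.

Along a subsequence, $H_n\circ f_n/H_n(q_n)$ converges to a positive harmonic function $H$, and $\varphi_n$ converges to an automorphism $\varphi$ with $H\circ\varphi=H$. Equality holds in Harnack's inequality for $H$ at $i$, so $H$ is a Poisson kernel. After a rotation about $i$, we have $H(z)=\operatorname{Im}z$, and then $\varphi$ is a real translation. This is impossible, since $\inf_zd(z,\varphi(z))>0$ by \eqref{eq:UP}.
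\end{proof}

The next lemma is a hyperbolic form of the classical estimate for the harmonic measures of two disjoint domains.

\begin{lemma}\label{lem:arms}
For each $\eps\in(0,1)$ there are $R_0$ and $C_0$ with the following property. Let $\xi\in\partial D$ and $\rho,L>0$. Let $\sigma_1$ and $\sigma_2$ be geodesic arcs that start outside $\Delta(\xi,e^L\rho)$ and end in $\overline\Delta(\xi,\rho)$. If $d_D(\sigma_1,\sigma_2)\ge R_0$, then
$$(1+\eps)(\ell(\sigma_1)+\ell(\sigma_2))\ge2L-C_0.$$
\end{lemma}
\begin{proof}
Choose $R_0\ge4$ with $\coth(R_0/4)\le1+\eps$. We may assume that $L$ is large, so that both arcs are longer than $R_0$ by \eqref{eq:Lip}. The open $R_0/2$-neighborhoods $G_1$ and $G_2$ of the arcs are disjoint domains. Let $u_j$ be the probability that Brownian motion from the initial point of $\sigma_j$ meets $E=\overline\Delta(\xi,e^\Lambda\rho)$ before leaving $G_j$.

Both domains meet every circle about $\xi$ with radius between $\rho$ and $e^L\rho$, so neither contains such a circle. Their angular measures satisfy $\vartheta_1+\vartheta_2\le2\pi$, and hence $\pi/\vartheta_1+\pi/\vartheta_2\ge2$. By \eqref{eq:Tsuji}, $u_1u_2\le Ce^{-2L}$.

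For a lower bound, lift $\sigma_j$ to a segment in $\HH$ with terminal point $y$, and let $U$ be the $R_0/2$-neighborhood of this segment. Let $v$ be the harmonic measure of $S(y,1)$ in $U\setminus\overline B(y,1)$. Since $f(U)\subset G_j$ and $f(\overline B(y,1))\subset E$, the value of $v$ at the initial point is at most $u_j$.

At the point of the segment at distance $R_0/2+1$ from $y$, we have $v\ge c(\eps)>0$. About each earlier point, $v$ is positive and harmonic on a ball of radius $R_0/2$. So the hyperbolic gradient of $\log v$ there is at most $\coth(R_0/4)$. It follows that $u_j\ge c(\eps)e^{-(1+\eps)\ell(\sigma_j)}$, and comparing the two bounds proves the lemma.
\end{proof}

We can now show that a path to a typical point cannot be shorter than the typical geodesic by a definite proportion unless it passes near holes.

\begin{proposition}\label{prop:competitor}
For almost every $x$ and every $\eps>0$ there is $R$ such that, for all small $r$, every geodesic arc $\sigma$ from $o$ to $\overline\Delta(f(x),r)$ satisfies
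$$\ell(\sigma)+\Lambda\,\ell(\sigma\cap D[R])\ge(1-\eps)\log(1/r).$$
\end{proposition}
\begin{proof}
We prove this for small $\eps$, with $C\eps$ in place of $\eps$. Let $x$ be as in Lemma \ref{lem:typical}, and write $\gamma=\gamma_x$, $a=a_x$, and $\zeta=f(x)$. Take $R_0$ and $C_0$ from Lemma \ref{lem:arms}, and enlarge $R_0$ so that $R_0\ge d_D(o,\gamma(0))$. Take $L\ge\max\{R_0/\eps,C_0\}$ for which Lemma \ref{lem:typical}(a) holds, and put $R=2L/\eps+R_0$. Choose $t\sim\log(1/r)$ with $\gamma(t)\in\overline\Delta(\zeta,r)$.

We divide $\sigma$ as follows. Start with $p_0=o$ and $s_0=0$. Suppose that $p_k\in\sigma$ and $s_k\le t$ satisfy $d_D(p_k,\gamma(s_k))\le R_0$. If $\sigma$, from $p_k$ onwards, comes within distance $R_0$ of $\gamma([s_k+L,t])$, let $p_{k+1}$ be the first point where it does. Then choose $s_{k+1}\in[s_k+L,t]$ with $d_D(p_{k+1},\gamma(s_{k+1}))\le R_0$. Otherwise, stop: put $N=k$ and $s_{N+1}=t$, and let $p_{N+1}$ be the end of $\sigma$.

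Let $\sigma_k$ be the subarc from $p_k$ to $p_{k+1}$. Put $t_k=s_{k+1}-s_k$ and $e_k=|a(s_{k+1})-a(s_k)-t_k|$. We claim that, for $k<N$,
\begin{equation}\label{eq:step}
\ell(\sigma_k)+\Lambda\,\ell(\sigma_k\cap D[R])\ge(1-C\eps)t_k-2e_k.
\end{equation}

Assume first that $t_k>L/\eps$. Let $\xi$ be a boundary point nearest to $\gamma(s_{k+1})$. By \eqref{eq:Lip}, the arcs $\sigma_k$ and $\gamma([s_k+L,s_{k+1}])$ both start at distance at least $e^{-a(s_k)-\Lambda L}$ from $\xi$, and both end at distance at most $e^{-a(s_{k+1})+\Lambda L}$ from $\xi$. If $t_k-e_k\le2\Lambda L$, then \eqref{eq:step} is trivial. Otherwise $p_{k+1}\ne p_k$, and by construction the two arcs are at distance at least $R_0$ from each other. Lemma \ref{lem:arms} gives
$$(1+\eps)(\ell(\sigma_k)+t_k)\ge2(t_k-e_k-2\Lambda L)-C_0.$$
This implies \eqref{eq:step}, because $C_0\le L<\eps t_k$.

Assume next that $L\le t_k\le L/\eps$. We may suppose that $\ell(\sigma_k)<t_k$. If $\inj(\gamma(s_k))>L/\eps$, then $\gamma([s_k,s_{k+1}])$ is a shortest path, and so $\ell(\sigma_k)\ge t_k-2R_0\ge(1-2\eps)t_k$. If not, then $\sigma_k\subset D[R]$, and \eqref{eq:Lip} gives
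$$t_k-e_k\le a(s_{k+1})-a(s_k)\le\Lambda(\ell(\sigma_k)+2R_0).$$
In both cases \eqref{eq:step} holds.

Finally, consider $k=N$. If $t_N\le L/\eps$, we discard this step, which changes $\sum t_k$ by $O(1)$. If $t_N>L/\eps$, we repeat the first argument with $\xi=\zeta$. Both arcs end in $\overline\Delta(\zeta,r)$, and $\log(1/r)=a(t)+o(t)$. So \eqref{eq:step} holds with an additional error $o(t)$.

The intervals $[s_k,s_{k+1}]$ that we have kept have length at least $L$. By Lemma \ref{lem:typical}(a), their errors $e_k$ add up to at most $\eps t$. Summing \eqref{eq:step} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The inequalities \eqref{eq:quant} are Propositions \ref{prop:shortcut} and \ref{prop:count}. By these and Theorem \ref{thm:dichotomy}, each of (a), (d), $\h(D,\zeta)=1$, and $\b(D,\zeta)=1$ is equivalent to the others. By \eqref{eq:upper} and Lemma \ref{lem:local}, so is (c). Also, (b) implies $\h(D,\zeta)=1$.

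Suppose that $\h(D,\zeta)=1$, and let $\sigma_r$ be any shortest paths. The function $H=\omega(\cdot,\Delta(\zeta,Mr),D)$ is at least $1/2$ at the end of $\sigma_r$, by \eqref{eq:CDC}. Integrating the estimate of Lemma \ref{lem:harnack} along $\sigma_r$, we obtain
$$\log\frac1{\omega(\Delta(\zeta,Mr))}\le\ell(\sigma_r)-\eta\,\ell(\sigma_r\cap D[R])+\log2.$$
The left side is at least $(1-o(1))\log(1/r)$, while $\ell(\sigma_r)\le(1+o(1))\log(1/r)$ by \eqref{eq:upper}. This proves (b), and it proves (e) for every choice of paths.

Conversely, if (e) holds for some choice of paths, Proposition \ref{prop:competitor} gives $d(\zeta,r)=\ell(\sigma_r)\ge(1-o(1))\log(1/r)$. Hence $\b(D,\zeta)=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:euclid}}\label{sec:euclid}
We first translate Euclidean holes into hyperbolic ones.

\begin{lemma}\label{lem:loop}
For each $\eps>0$ there is $R$ such that every curve $\Gamma$ as in the definition of $P_\eps(\zeta)$ lies in $D[R]$.
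\end{lemma}
\begin{proof}
Cover $\Gamma\subset\Delta(\zeta,2^{-n})$ by at most $C\eps^{-2}$ disks of radius $\eps2^{-n}/4$ centered on $\Gamma$. Join the centers of intersecting disks by segments. The resulting graph is connected, and its edges have bounded hyperbolic length. The curve $\Gamma$ is homotopic in $D$ to a closed path in this graph, so some simple cycle of the graph is not contractible in $D$. The length of that cycle, and its distance from any point of $\Gamma$, are bounded in terms of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
Let $x$ be typical, and write $\zeta=f(x)$, $\gamma=\gamma_x$, and $a=a_x$.

(a) By Theorem \ref{thm:criterion}, it suffices to show that $\theta_R(x)>0$ implies that some $P_\eps(\zeta)$ has positive upper density. Fix $0<\eps'<\theta_R(x)/12$, and take a corresponding integer $L\ge2$ from Lemma \ref{lem:typical}(a). Call $k\in\N$ \emph{slow} if $a(k+j)-a(k)\le j/2$ for some integer $j\ge L$.

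Since $a(s)\sim s$, for large $t$ the intervals $[k,k+j]$ arising from slow $k\le t$ lie in $[0,3t]$. Some disjoint subfamily has at least half the measure of their union. Each interval contributes at least half its length to the sum in Lemma \ref{lem:typical}(a). So there are at most $12\eps't$ slow integers $k\le t$. It follows that the set $Z$ of integers $k$ that are not slow and satisfy $\gamma(k)\in D[R+1]$ has positive upper density.

For $k\in Z$ we have $|\gamma(k)-\zeta|\le\Lambda\int_k^\infty e^{-a(s)}ds\le C(L)e^{-a(k)}$. There is a non-contractible loop through $\gamma(k)$ of length at most $2R+2$. By \eqref{eq:Lip}, both $\delta(w)$ and $|w-\zeta|$ are comparable to $e^{-a(k)}$ on this loop. Hence, for suitable $n_0$ and $\eps$ and all large $k\in Z$,
$$n_k=\lfloor a(k)/\log2\rfloor-n_0\in P_\eps(\zeta).$$
If $k\in Z$ and $k'\ge k+L$, then $a(k')-a(k)>1$, so $n_{k'}\ne n_k$. As $n_k\sim k/\log2$, the set $P_\eps(\zeta)$ has positive upper density.

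(b) Suppose that $\h(D,\zeta)=1$ and that $P_\eps(\zeta)$ has upper density $\tau>0$. Let $r=2^{-N}$ with $N$ large, so that $\ell(\sigma_r)\le N$. For all $n<N$, apart from a bounded number of values, $\sigma_r$ crosses the annulus $\{2^{-n-1}<|w-\zeta|<2^{-n}\}$. If $\delta<\eta2^{-n}$ along the whole crossing, then the crossing has length at least $1/(2\Lambda\eta)$. This happens for at most $2\Lambda\eta N$ values of $n$.

Take $\eta=\tau/(8\Lambda)$. Then, for infinitely many $N$, there are at least $\tau N/2$ indices $n\in P_\eps(\zeta)$ for which $\sigma_r$ contains a point $q_n$ of the $n$-th annulus with $\delta(q_n)\ge\eta2^{-n}$. By the Harnack chain condition and Lemma \ref{lem:loop}, these points lie in $D[R]$ for a fixed $R$. By \eqref{eq:Lip}, a fixed proportion of them are at mutual hyperbolic distance at least $1$. Hence $\ell(\sigma_r\cap D[R+1])\ge c'N$ for some $c'>0$ and infinitely many $N$. This contradicts condition (e) of Theorem \ref{thm:criterion}.

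(c) If $r<\eps2^{-n}$ and the $n$-th curve separates $\zeta$ from $o$, then $\sigma_r$ meets it at a point $q_n$ with $\eps2^{-n}\le|q_n-\zeta|<2^{-n}$. By Lemma \ref{lem:loop}, $q_n\in D[R]$. As in (b), condition (e) fails, and the conclusion follows from Theorems \ref{thm:dichotomy} and \ref{thm:criterion}.
\end{proof}

\begin{remark}
By M\"obius invariance, our theorems apply to domains containing infinity. Both alternatives occur for complements of Cantor sets. Construct $E\subset[0,1]$ by removing, at step $k$, the middle proportion $\eta_k\in(0,1/3]$ of each remaining interval. If $\eta_k=1/3$ for all $k$, then Theorem \ref{thm:euclid}(c) applies at every point.

Now let $\eta_k\to0$. A non-contractible curve must meet two different gaps of $E$. If $k$ is the later of their generations, they are separated by an interval at least $1/(3\eta_k)$ times as long as a gap of generation $k$. So every $P_\eps(\zeta)$ is finite, and $\h=\b=1$ almost everywhere, even when $E$ has length zero.
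\end{remark}

\begin{remark}\label{rem:sharp}
The exceptional set in Theorem \ref{thm:dichotomy} is needed: at the vertex of a sector of angle $\alpha$, both numbers equal $\pi/\alpha$.

Uniform perfectness is needed as well. Let $S$ be a discrete subset of $\D$ such that each $w\in\D$ is within distance $C(1-|w|)^2$ of two points of $S$ that are at least $c(1-|w|)^2$ apart. Put $D=\D\setminus S$. Since $S$ is polar, $\h(D,\zeta)=1$ for $|\zeta|=1$. Comparison with a twice punctured plane gives $\lambda_D(w)\ge c(1-|w|)^{-2}$, and so $\b(D,\zeta)=+\infty$. This is the mechanism behind \cite[Theorem 1.2(a)]{BCZ}.
\end{remark}

\section{Open problems}\label{sec:open}
By the last remark, holes of very small capacity can change the Bergman number without changing harmonic measure. A criterion for general domains would have to ignore them.

\begin{problem}
Find a version of Theorem \ref{thm:criterion}(e), with holes weighted by capacity, that characterizes the points of local dimension one in an arbitrary Greenian domain.
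\end{problem}

Our estimates show that, almost everywhere, the quantities $1-\h$, $1-\b$, and $\b-\h$ are small together. We do not expect these estimates to be sharp.

\begin{problem}
In a uniformly perfect domain, are these three quantities comparable almost everywhere, with constants depending only on the domain?
\end{problem}

\end{document}
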